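\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{parskip}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\Pb{\mathbf{P}}
\def\Ex{\mathbf{E}}
\def\one{\mathbf{1}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\vt{\vartheta}
\def\ve{\varepsilon}
\def\dd{\,{\rm d}}

\begin{document}
\title{On Estimation of a Small Transition Rate\\ of a Hidden Markov Process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite-state Markov process is observed in white Gaussian noise. One class
of its states is entered at an unknown rate $\vt\ge0$, which may be
arbitrarily small. We show that the large sample theory is governed by one
number $\alpha>1$, the stability index of a linear stochastic equation. Local
asymptotic normality at $\vt=0$ holds for $\alpha\ge2$ and fails for
$\alpha<2$. In the latter case the rate is $T^{-1/\alpha}$, the limit
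likelihood ratio is of Poisson type, and the Fisher information per unit time
is asymptotically proportional to $\vt^{\alpha-2}$. The MLE then has the
optimal rate uniformly in $\vt$, and we find its limit laws as $\vt\to0$. For
the hidden telegraph process all constants are explicit.
\end{abstract}

\section{Introduction}

We study the estimation of a transition rate from the continuous time
observations $X^T=(X_t,\,0\le t\le T)$ of the process
\begin{equation}\label{model}
{\rm d}X_t=h(Y(t))\dd t+{\rm d}W_t,\qquad X_0=0 .
\end{equation}
Here $W$ is a standard Wiener process and $Y$ is an independent Markov process
with finitely many states and rate matrix $Q_\vt=Q+\vt G$. The states are
divided into ordinary ones, $\cC$, and rare ones, $\cD$. For $\vt=0$ the
process can leave $\cD$ but cannot enter it. The function $h$ and the matrices
$Q,G$ are known. The basic example is the telegraph process with levels
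$y_1,y_2$, where $\vt=\lambda$ is the rate of the jumps $y_1\to y_2$ and $\mu$
is the rate of the jumps back. We write $b=y_2-y_1$.

Khasminskii and Kutoyants \cite{KK} constructed an asymptotically efficient
one-step MLE-process for the telegraph model when both rates exceed $13b^2/4$.
We ask what happens when the lower bound on a rate is removed. This is the
case of rare short pulses in noise, and the hypothesis $\vt=0$ says that the
states $\cD$ are absent. If $Y$ were observed, the Fisher information would be
of order $T/\vt$ and the smallest detectable rate would be $1/T$. The regular
theory suggests $T$ and $T^{-1/2}$. It turns out that all intermediate
exponents occur.

We attach to the model an index $\alpha\in(1,\infty]$, which equals
$1+2\mu/b^2$ for the telegraph process, and prove the following for any number
of states.
\begin{itemize}
\item At $\vt=0$ the model is locally asymptotically normal (LAN) with rate
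$T^{-1/2}$ if $\alpha>2$, and with rate $(T\ln T)^{-1/2}$ if $\alpha=2$. If
$\alpha<2$, the rate is $T^{-1/\alpha}$ and the limit is a Poisson experiment
that depends only on $\alpha$ (Theorem \ref{T1}).
\item For $\alpha<2$ the Fisher information is equivalent to
$\iota\,T\vt^{\alpha-2}$ as $\vt\to0$, with a constant $\iota>0$. LAN is
restored when $T\vt^\alpha\to\infty$ (Theorem \ref{T2}).
\item For $\alpha<2$ the error of the MLE has the optimal order
$T^{-1/\alpha}+(\vt^{2-\alpha}/T)^{1/2}$, uniformly in $\vt$. We obtain its
limit distribution in both regimes, with convergence of moments
(Theorem \ref{T3}).
\end{itemize}

The likelihood theory of hidden Markov models is usually developed for
irreducible chains. In discrete time, LAN and the asymptotic normality of the
MLE are proved in \cite{BR,BRR}. For the model \eqref{model}, Chigansky
\cite{Ch} proved asymptotic normality when all rates are bounded away from
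zero. Such a bound is also assumed in the recent LAN theorem of Cheng
\cite{Cheng} for hidden switching diffusions. The papers \cite{AGN,PLRH} treat
other degenerations, in which the observations become independent or the
emission laws merge. To our knowledge the limit experiment at a reducible rate
matrix has not been described before.

The closest results concern independent observations. Stable and infinitely
divisible limits of likelihood ratios arise in multichannel detection and in
sparse mixtures, see Dobrushin \cite{Do}, Burnashev and Begmatov \cite{BB} and
Ingster \cite{In}. Battey, McCullagh and Xiang \cite{BMX} study the MLE of a
zero mixing weight when the density ratio is attracted to a stable law. In our
model the levels are fixed and the likelihood ratio on a bounded time interval
has all moments. The heavy tail is created by the dynamics, through the
mechanism of Kesten \cite{Ke} and Goldie \cite{Go}. The same mechanism
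produces the Derrida--Hilhorst singularity of Lyapunov exponents
\cite{DH,CGG}. We need it for a ratio of two matrix products, and we give a
direct proof. The MLE is studied by the method of Ibragimov and Khasminskii
\cite{IK}.

\section{Problem statement and auxiliary results}

We suppose throughout that $Q$ and $G$ are rate matrices on $\cC\cup\cD$ and
\[
Q=\begin{pmatrix}Q_\cC&0\\ B&Q_\cD\end{pmatrix},\qquad
Q_\cC,\ Q_\cD\ \text{irreducible},\qquad B\ne0,\qquad A:=G_{\cC\cD}\ne0 .
\]
Blocks of size one are allowed. The law of $Y(0)$ is fixed and is carried by
$\cC$. After a change of scale of $\vt$ we may assume that $K=I+G$ is a
stochastic matrix. Then $Y$ moves according to $Q$, and in addition it makes a
$K$-transition at each point of a Poisson process of rate $\vt$. We call these
points {\it kicks}.

Distributions are row vectors, $\one$ is the column of ones, and $|\cdot|$ is
the sum of the absolute values of the entries. Vectors on $\cC$ or $\cD$ are
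completed by zeros when necessary. The signs $\lesssim$ and $\asymp$ denote
one-sided and two-sided bounds up to constants.

The matrix $e^Q$ has a positive column and $e^{Q_\vt}\ge e^{-\vt}e^Q$. Hence
$Y$ forgets its initial state exponentially fast, uniformly for bounded $\vt$.
By Duhamel's formula the law $w_t(\vt)$ of $Y(t)$ satisfies, for any initial
law,
\begin{equation}\label{mix}
|\partial_\vt w_t(\vt)|\lesssim1,\qquad |w_t(\vt)-\pi^*|\lesssim\vt+e^{-ct},
\end{equation}
where $\pi^*$ is the stationary law of $Q_\cC$. In particular,
$\Pb_\vt(Y(t)\in\cD)\lesssim\vt$ if $Y(0)\in\cC$.

Let $M^\vt(s,t)$ solve the Zakai equation
\[
{\rm d}_tM^\vt=M^\vt\,[\,Q_\vt\dd t+{\rm diag}(h)\dd X_t\,],\qquad M^\vt(s,s)=I .
\]
Its entries are the following averages over $Y$, with $X$ fixed:
\begin{equation}\label{FK}
M^\vt_{ij}(s,t)=\Ex_\vt\Big[e^{\int_s^th(Y){\rm d}X-\frac12\int_s^th(Y)^2{\rm d}r};
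\,Y(t)=j\,\Big|\,Y(s)=i\Big].
\end{equation}
If $Y(0)$ has the law $\pi$, the likelihood with respect to the Wiener measure
is $L_T(\vt)=|\pi M^\vt(0,T)|$. We write $M=M^0$, denote its diagonal blocks by
$M_\cC,M_\cD$, and denote the Wiener expectation by $\Ex^W$. Put
\[
\Lambda(p)=\lim_{t\to\infty}\frac1t\ln\Ex^W\big[|M_\cD(0,t)|^p\,|M_\cC(0,t)|^{1-p}\big],
\qquad \alpha=\sup\{p\ge1:\Lambda(p)<0\}.
\]
In the terminology of \cite{Kh}, $\Lambda$ is a moment Lyapunov exponent and
$\alpha$ is the {\it stability index}.

For a law $\pi$ on $\cC$, let $\Pb^\pi$ be the law of $X$ when $\vt=0$ and
$Y(0)\sim\pi$. Let $\|\cdot\|_p$ be the norm of $L^p(\Pb^\pi)$ and let $\cF_t$
be the filtration of $X$. All estimates below are uniform in $\pi$. Introduce
the filter and two flows,
\[
\pi_t=\frac{\pi M(0,t)}{|\pi M(0,t)|},\qquad
N(s,t)=\frac{M(s,t)}{|\pi_sM(s,t)|},\qquad
\Phi(s,t)=N(s,t)(I-\one\pi_t).
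\]
Then $N(s,t)N(t,r)=N(s,r)$ and $\pi_sN(s,t)=\pi_t$, and $N(s,t)\one$ is a
$\Pb^\pi$-martingale in $t$. Given $\cF_\sigma$, the increments of $X$ after a
stopping time $\sigma$ have the law $\Pb^{\pi_\sigma}$. So every estimate
stated from time $0$ also holds conditionally from time $\sigma$.

\begin{lemma}\label{L1}
The limit $\Lambda(p)$ exists and is finite and convex for $p\ge1$. Moreover
$\alpha>1$, and $\Lambda(\alpha)=0$ if $\alpha<\infty$. The following bounds
are uniform in $t\ge0$.
\begin{enumerate}[(a)]
\item $\Ex^\pi|RN_\cD(0,t)|^p\asymp|R|^pe^{t\Lambda(p)}$ for
$R\in\mathbb R_+^\cD$, locally uniformly in $p\ge1$.
\item All moments of $N(0,t\wedge1)$, $N_\cC(0,t)$ and
$1/\min_{i\in\cC}\pi_{t+1}(i)$ are bounded.
\item Let $1\le p\le3$, $p<\alpha$ and $c_p=\max\{1,(\alpha-p)^{-1}\}$. Then
\[
\|\Phi(0,t)\|_p\le Ce^{-ct/c_p},\qquad \|N(0,t)\|_p\le Cc_p,
\]
where $C$ and $c>0$ do not depend on $p$.
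\end{enumerate}
\end{lemma}

{\bf Proof.} By \eqref{FK} and Jensen's inequality, the entries of $M(0,t)$,
$t\le1$, and the inverses of its row sums have bounded moments of all orders.
The same is true of the inverses of the entries of $M_\cC(0,1)$ and
$M_\cD(0,1)$. This holds under the Wiener measure, and therefore under
$\Pb^\pi$. Each row of $M_\cC(0,1)$ is at most $\pi M_\cC(0,1)$ times the ratio
of the largest entry to the smallest one. Also $\pi_{t+1}(i)$ is at least the
smallest entry of $M_\cC(t,t+1)/|M_\cC(t,t+1)|$. This gives (b).

The expectation in (a) equals
$\Ex^W|RM_\cD(0,t)|^p|\pi M_\cC(0,t)|^{1-p}$. Let $a^+(t)$ and $a^-(t)$ be its
supremum and infimum over $\pi$ and $|R|=1$. By the Markov property $a^+$ is
submultiplicative and $a^-$ is supermultiplicative. For $t\le1$ both are
comparable with $1$. For $t\ge1$ we split off the independent factor $M(0,1)$
and see that both are comparable with
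$\Ex^W|M_\cD(1,t)|^p|M_\cC(1,t)|^{1-p}$. Fekete's lemma now gives the existence
of $\Lambda$ and $a^-\le e^{t\Lambda}\le a^+$, which proves (a). Convexity
follows from H\"older's inequality. Since $\Ex^WM_\cD(0,t)=e^{tQ_\cD}$, we have
$\Lambda(1)<0$. This yields the assertions on $\alpha$, and also
$\Lambda(p)\le-c/c_p$ for $p$ as in (c).

The $i$-th row of $\Phi_\cC(0,t)$ is the $i$-th row sum of $N_\cC(0,t)$ times
the difference of the filters started from $i$ and from $\pi$. We use
Birkhoff's theorem, as in \cite{AZ}: a positive matrix contracts Hilbert's
projective metric by a factor less than one. Given $\cF_k$, the law of
$M_\cC(k,k+1)$ is a mixture of finitely many fixed laws. So the conditional
mean of its contraction factor is at most $e^{-c}$. Hence the difference of
the filters, and by (b) also $\Phi_\cC(0,t)$, decays exponentially in every
$L^q$. The $\cD$-rows of $\Phi(0,t)$ are
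\[
N_\cD(0,t)(I-\one\pi_t)+\int_0^tN_\cD(0,s)B\,\Phi_\cC(s,t)\dd s ,
\]
so (a) gives the first bound in (c). For the second we use
$N(0,t)=\Phi(0,t)+N(0,t)\one\pi_t$ and sum the identities
\[
N(0,t)\one-N(0,k)\one=\Phi(0,k)N(k,t)\one,\qquad k\le t\le k+1.\qquad\square
\]

Next we expand the likelihood at $\vt=0$. For complex $\vt$ put
\[
\rho_t=\frac{\pi M^\vt(0,t)}{|\pi M(0,t)|},\qquad Z_t=\rho_t\one,\qquad
\eta_t=\rho_t-Z_t\pi_t .
\]
These are entire functions of $\vt$, and $Z_t$ is a $\Pb^\pi$-martingale. For
$\vt\ge0$ we have $Z_t=|\rho_t|=L_t(\vt)/L_t(0)$. Duhamel's formula gives
\begin{equation}\label{Duh}
\rho_t=\pi_t+\vt\int_0^t\rho_sGN(s,t)\dd s,\qquad
\eta_t=\vt\int_0^t\rho_sG\Phi(s,t)\dd s .
\end{equation}
The derivatives of $Z_t$ and $\eta_t$ at $\vt=0$ are
\[
S_t=\int_0^t\pi_sGN(s,t)\one\dd s,\qquad
\dot\eta_t=\int_0^t\pi_sG\Phi(s,t)\dd s .
\]
The score $S_t$ is a martingale, and $S_t\ge-t$ because $G=K-I$. We have
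$\|\dot\eta_t\|_p\lesssim c_p$ and
\begin{equation}\label{incr}
S_{k+1}-S_k=\dot\eta_kN(k,k+1)\one+\int_k^{k+1}\pi_sGN(s,k+1)\one\dd s .
\end{equation}
We shall use the inequality of von Bahr and Esseen \cite{BE}:
$\Ex|\sum d_j|^p\le2\sum\Ex|d_j|^p$ for real martingale differences $d_j$ and
$1\le p\le2$. For integer $\ell$, $p\le2$ and $p<\alpha$ it gives
\begin{equation}\label{Sp}
\Ex^\pi|S_\ell|^p\lesssim\ell\,c_p^p .
\end{equation}

Divide time into blocks of integer length $\ell$. Define the block scores $s_j$
and the remainders $e_j$ by
\begin{equation}\label{block}
s_j=\int_{j\ell}^{(j+1)\ell}\pi_sGN(s,(j+1)\ell)\one\dd s,\qquad
Z_{(j+1)\ell}=Z_{j\ell}(1+\vt s_j)+e_j .
\end{equation}
Both are martingale differences. Given $\cF_{j\ell}$, the variable $s_j$ is
distributed as $S_\ell$ under $\Pb^{\pi_{j\ell}}$.

\begin{lemma}\label{L2}
Let $1<p\le2$, $p<\alpha$, and let $|\vt|\ell^2c_p$ be sufficiently small. Let
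$\tau\le\infty$ be a stopping time and
$m=\sup_{s\le t}\|\rho_s1_{\{\tau>s\}}\|_p$. Then, uniformly in $p$,
\[
\|\eta_t1_{\{\tau>t\}}\|_p\lesssim c_p|\vt|m,\qquad
\|e_j1_{\{\tau>j\ell\}}\|_p\lesssim c_p^3|\vt|m\quad\text{for }j\ell\le t .
\]
\end{lemma}

{\bf Proof.} The first bound follows from \eqref{Duh} and Lemma \ref{L1}(c).
Put $a=j\ell$ and $v_s=\rho_s-Z_a\pi_s$ for $a\le s\le a+\ell$. Then
\begin{align*}
v_s&=\eta_aN(a,s)+\vt\int_a^s(Z_a\pi_r+v_r)GN(r,s)\dd r,\\
e_j&=\eta_aN(a,a+\ell)\one+\vt\int_a^{a+\ell}v_sGN(s,a+\ell)\one\dd s .
\end{align*}
Take $L^p$ norms conditionally on $\cF_a$. The first line gives
$\sup_s\|v_s\|_p\lesssim c_p(|\eta_a|+|\vt|\ell|Z_a|)$. The second then gives
$\|e_j\|_p\lesssim c_p^2(|\eta_a|+|\vt|^2\ell^2|Z_a|)$. It remains to apply the
first bound at time $a$. \hfill$\square$

\begin{lemma}\label{L3}
Let $\chi(\pi,\eta)$ be continuous and $|\chi|\lesssim1+|\eta|^q$ with $q\le2$,
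$q<\alpha$. Then $\Ex^\pi\chi(\pi_t,\dot\eta_t)$ converges as $t\to\infty$,
uniformly in $\pi$, to a limit which does not depend on $\pi$.
\end{lemma}

{\bf Proof.} By the moment bound on $\dot\eta_t$ we may take $\chi$ bounded and
Lipschitz. Restricting the integral that defines $\dot\eta_t$ to $[t-n,t]$
causes an $L^1$ error $O(e^{-cn})$. After this change the expectation has the
form $\Ex^\pi\chi_n(\pi_{t-n})$, with $\chi_n$ continuous on the simplex. So it
suffices to know that $\pi_t$ converges in law, uniformly in $\pi$. Now $\pi_t$
is within $O(e^{-ck})$ in $L^1$ of the filter restarted from $\pi^*$ at time
$t-k$. For fixed $k$, the law of the restarted filter converges by
\eqref{mix}. \hfill$\square$

\section{Likelihood ratio at the boundary}

For $\alpha\le2$ let $\kappa>0$ be the constant of Lemma \ref{L5} below. Put
\[
\varphi_T=\begin{cases}(\kappa T)^{-1/\alpha},&\alpha<2,\\
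(\kappa T\ln T)^{-1/2},&\alpha=2,\\ T^{-1/2},&\alpha>2,\end{cases}
\qquad\quad \mathcal Z_T(u)=\frac{L_T(\varphi_Tu)}{L_T(0)},\quad u\ge0 .
\]
Let $\nu({\rm d}y)=\alpha y^{-\alpha-1}{\rm d}y$ on $(0,\infty)$, and let $\Pi$
be a Poisson random measure with intensity $\nu$. For $\alpha<2$ define
\begin{equation}\label{Zlim}
\mathcal Z(u)=\exp\Big\{u\int y\,(\Pi-\nu)({\rm d}y)
+\int[\ln(1+uy)-uy]\,\Pi({\rm d}y)\Big\}.
\end{equation}
This is the likelihood ratio of the Poisson measure with intensity
$(1+uy)\nu({\rm d}y)$ with respect to the one with intensity $\nu$.

\begin{theorem}\label{T1}
Let $\vt=0$ and $T\to\infty$.
\begin{enumerate}[(i)]
\item If $\alpha<2$, the finite-dimensional distributions of $\mathcal Z_T$
converge to those of $\mathcal Z$.
\item If $\alpha\ge2$, then
$\ln\mathcal Z_T(u)=u\Delta_T-\frac12I_0u^2+o_P(1)$ with
$\Delta_T\Rightarrow\mathcal N(0,I_0)$. Here $I_0=1$ for $\alpha=2$, and
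$I_0=\lim\ell^{-1}\Ex^\pi S_\ell^2\in[0,\infty)$ for $\alpha>2$.
\end{enumerate}
In all cases, if $\ell=\lceil(\ln T)^k\rceil$ with $k$ large enough and
$n=\lfloor T/\ell\rfloor$, then
\begin{equation}\label{prod}
\mathcal Z_T(u)=(1+o_P(1))\prod_{j<n}(1+u\varphi_Ts_j).
\end{equation}
\end{theorem}

The main task is to find the tail of the score. In the next two lemmas
$\alpha\le2$, and we fix $\gamma\in(0,\alpha-1)$.

By Lemma \ref{L1}(c) the limit $\Xi^{(s)}=\lim_{t\to\infty}N(s,t)\one$ exists
in $L^p$ for $p<\alpha$, and its coordinates have mean one. We write
$\Xi=\Xi^{(0)}$. The coordinate $\Xi_i$ is the likelihood ratio of the initial
state $i$ against the initial law $\pi$, given the whole path. The part
$\Xi_\cC$ has all moments. Further, $\Xi^{(s)}=N(s,t)\Xi^{(t)}$ and
$\pi_s\Xi^{(s)}=1$.

Let $\mathbb F$ be the class of $f\in C^2[0,\infty)$ with $f(0)=f'(0)=0$ and
$f''(y)\asymp y(1+y)^{-4}$. It contains $f_*(y)=y^3/(1+y)^2$ and is invariant
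under dilations of $y$. For $f\in\mathbb F$,
\[
f(y)\asymp y^3\wedge y,\qquad yf'(y)\lesssim f(y),\qquad
f'(y)\lesssim y^{1+\gamma},\qquad f''(y)\lesssim y^\gamma .
\]
For $R\in\mathbb R_+^\cD$ put $g(\pi,R)=\Ex^\pi f(R\,\Xi_\cD)$ and
$g_\ve(\pi,R)=\ve^{-\alpha}g(\pi,\ve R)$.

\begin{lemma}\label{L4}
We have $g_\ve(\pi,R)\lesssim|R|^\alpha$. As $\ve\to0$, the functions $g_\ve$
converge, uniformly in $\pi$ and in bounded $R$, to a continuous function
$H_f(\pi,R)\asymp|R|^\alpha$ which is homogeneous of degree $\alpha$ in $R$.
\end{lemma}

{\bf Proof.} {\it Step 1: two-sided bounds.} Let $R_t=RN_\cD(0,t)$. For
$x\ge|R|$ let $\sigma_x$ be the first time at which $|R_t|=x$. By Lemma
\ref{L1}(a),
\[
\Ex^\pi|R_t|^\alpha\asymp|R|^\alpha,\qquad
\Ex^\pi[|R_t|^\alpha;\sigma_x\le t]\asymp x^\alpha\Pb^\pi(\sigma_x\le t),
\]
while $\Ex^\pi[|R_t|^\alpha;\sigma_x>t]\le x^{\alpha-1}\Ex^\pi|R_t|\to0$. Hence
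\begin{equation}\label{hit}
\Pb^\pi(\sigma_x<\infty)\asymp(|R|/x)^\alpha .
\end{equation}
Fix $x$ with $|R|\le x\le1$ and put $\sigma=\sigma_x$. Decomposing according to
the time of exit from $\cD$, we get
\[
R\,\Xi_\cD=a+V,\qquad a=R_\sigma\Xi^{(\sigma)}_\cD1_{\{\sigma<\infty\}},\qquad
V=\int_0^\sigma R_sB\,\Xi^{(s)}_\cC\dd s .
\]
For $p<\alpha$, \eqref{hit} gives $\Ex^\pi a^p\lesssim x^p(|R|/x)^\alpha$. We
claim that $\Ex^\pi V^q\lesssim x^q(|R|/x)^\alpha$ for $q>\alpha$. Cut the
integral at the hitting times of the levels $x_k=2^k|R|$. Conditionally on the
past at the time when $x_k$ is reached, the next piece has $L^q$ norm at most
\[
C\int_0^\infty\big((2x_k)^{q-1}x_ke^{-cs}\big)^{1/q}\dd s\lesssim x_k .
\]
By \eqref{hit} its unconditional norm is $O(x_k2^{-k\alpha/q})$. Summing over
$x_k<x$ proves the claim.

Since $0\le f(a+V)-f(a)\lesssim V(a+V)^{1+\gamma}$, H\"older's inequality with
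large $q$ yields
\begin{equation}\label{def1}
0\le g(\pi,R)-\Ex^\pi[g(\pi_\sigma,R_\sigma);\sigma<\infty]
\lesssim x^{2+\gamma}(|R|/x)^\alpha\le|R|^\alpha x^\gamma .
\end{equation}
The same decomposition at a fixed time $t$ gives
\begin{equation}\label{def2}
0\le g(\pi,R)-\Ex^\pi g(\pi_t,R_t)\le C_t|R|^{2+\gamma}.
\end{equation}
We always have $f(|R|)\le g(\pi,R)\lesssim|R|$. So \eqref{hit} and \eqref{def1}
with $x=1$ show that $g\asymp|R|^\alpha$ for $|R|\le1$, and
$g\lesssim|R|^\alpha$ for all $R$.

{\it Step 2: compactness.} Let $\Xi^*$ be the vector $\Xi$ for the initial law
$\pi^*$. Then
\[
g(\pi,R)=\Ex^{\pi^*}\Big[\pi\Xi^*_\cC\;
f\Big(\frac{R\,\Xi^*_\cD}{\pi\Xi^*_\cC}\Big)\Big].
\]
Thus $g$ is continuous. Since $yf'\lesssim f$, the function $\ln g$ is
Lipschitz in the logarithms of the coordinates of $(\pi,R)$ where these are
all positive. So the family $g_\ve$, $\ve\le1$, is relatively compact on this
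open set. By \eqref{def2},
$g_\ve(\pi,R)=\Ex^\pi g_\ve(\pi_1,R_1)+O(\ve^\gamma)$ for bounded $R$. The
matrices $M_\cC(0,1)$ and $M_\cD(0,1)$ are positive. Hence dominated
convergence extends the compactness to locally uniform convergence on the set
of all $(\pi,R)$ with $R\ne0$.

Let $\mathcal U$ be the set of limit points of $g_\ve$ as $\ve\to0$. It is
compact and is invariant under the maps
\[
\mathcal T_aU(\pi,R)=e^{-\alpha a}U(\pi,e^aR),\qquad a\in\mathbb R .
\]
By Step 1, every $U\in\mathcal U$ satisfies $U\asymp|R|^\alpha$ and is
harmonic: $U(\pi,R)=\Ex^\pi U(\pi_t,R_t)$ for all $t$.

{\it Step 3: homogeneity.} We use the maximum principle argument of the
Choquet--Deny lemma (cf.\ \cite[Ch.~XI]{Fe}). Let $(\Gamma_\cC,\Gamma_\cD)$ be
a pair of positive matrices in the support of $(M_\cC(0,t),M_\cD(0,t))$. Put
$a=\ln r(\Gamma_\cD)-\ln r(\Gamma_\cC)$, where $r$ is the spectral radius.

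Let $\zeta$ be the maximum of $\mathcal T_aU/U$ over $U\in\mathcal U$, all
$\pi$ and $|R|=1$. Suppose it is attained for $U$ at $z_0=(\pi,R)$. By the
invariance of $\mathcal U$, the harmonic function $\zeta U-\mathcal T_aU$ is
nonnegative everywhere. It vanishes at $z_0$, and therefore at all the points
\[
z_k=(\pi^k,R^k)=(\pi\Gamma_\cC^k,\;R\Gamma_\cD^k)/|\pi\Gamma_\cC^k| .
\]
By the Perron--Frobenius theorem, $\pi^k$ and $e^{-ka}R^k$ converge to positive
vectors. The Lipschitz property of $\ln U$ then gives
\[
U(z_{k+1})\sim U(\pi^k,e^aR^k)=\zeta e^{\alpha a}U(z_k).
\]
As $U(z_k)\asymp e^{\alpha ak}$, we must have $\zeta=1$. The same argument
applies to the minimum. Thus $\mathcal T_a$ is the identity on $\mathcal U$.

The numbers $a$ with this property form a closed subgroup of $\mathbb R$.
Almost surely it contains
\[
a(t)=\ln r(M_\cD(0,t))-\ln r(M_\cC(0,t))
\]
for all rational $t$, and so for all $t$. The process $a(t)$ is continuous and
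$a(0)=0$. It does not vanish identically. Indeed, $\Ex^Wr(M_\cD(0,t))\to0$. On
the other hand $r(M_\cC(0,t))$ is at least the smallest entry of $M_\cC(0,1)$
times $|M_\cC(1,t)|$, and the mean of this product is a positive constant. So
the subgroup contains an interval and equals $\mathbb R$. Every
$U\in\mathcal U$ is therefore homogeneous of degree $\alpha$.

{\it Step 4: convergence.} Let $g_{x}\to U$ along a sequence $x\to0$. By
homogeneity $g/U\to1$ uniformly on the sets $\{|R|=x\}$. By optional stopping,
\[
U(\pi,R)=\Ex^\pi[U(\pi_{\sigma_x},R_{\sigma_x});\sigma_x<\infty],\qquad|R|\le x .
\]
Comparing this with \eqref{def1}, we see that $g/U\to1$ uniformly on
$\{0<|R|\le x\}$. Hence the whole family $g_\ve$ converges to $U$.
\hfill$\square$

\begin{lemma}\label{L5}
There are constants $\kappa>0$ and $k_0$ such that, as $x\to\infty$,
\[
\Pb^\pi(S_\ell>x)=\kappa\ell x^{-\alpha}(1+o(1)),\qquad
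\Ex^\pi[S_\ell;S_\ell>x]\lesssim\ell x^{1-\alpha},
\]
uniformly in $\pi$ and in the integers $\ell$ with
$(\ln x)^{k_0}\le\ell\le x^{1/k_0}$.
\end{lemma}

{\bf Proof.} Take $k_0>\max\{5,1+1/\gamma\}$ and $\ve=1/x$. We first study
\[
V_m=\int_0^m\pi_sA\,\Xi_\cD^{(s)}\dd s,\qquad m\le\ell .
\]
Let $\bar R_m=\int_0^m\pi_sAN_\cD(s,m)\dd s$, which is the $\cD$-part of
$\dot\eta_m$. Then $\bar R_{m+1}=R'+R''$, where
\[
R'=\bar R_mN_\cD(m,m+1),\qquad R''=\int_m^{m+1}\pi_sAN_\cD(s,m+1)\dd s .
\]
Using $\Xi^{(s)}=N(s,m+1)\Xi^{(m+1)}$, write $V_m=a+a'$ and
$V_{m+1}-V_m=d+d'$. Here $a=R'\Xi^{(m+1)}_\cD$ and $d=R''\Xi^{(m+1)}_\cD$, while
$a',d'\ge0$ are the terms that contain $\Xi^{(m+1)}_\cC$. For $f\in\mathbb F$,
\[
\big|f(\ve V_{m+1})-f(\ve V_m)-f(\ve(a+d))+f(\ve a)\big|
\lesssim\ve^{2+\gamma}\big(d'V_{m+1}^{1+\gamma}+a'd\,V_{m+1}^\gamma\big).
\]
The coefficients of $\Xi^{(m+1)}$ in $d,d'$ have all moments, and so has
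$\Xi_\cC^{(m+1)}$. The coefficients in $V_{m+1}$ have $L^p$ norm $O(\ell)$ for
a fixed $p\in(1+\gamma,\alpha)$. Conditioning on $\cF_{m+1}$ and using
H\"older's inequality, we find that the right side has mean
$O(\ve^{2+\gamma}\ell^{1+\gamma})=o(\ve^\alpha)$. Therefore
\[
\ve^{-\alpha}\Ex^\pi[f(\ve V_{m+1})-f(\ve V_m)]
=\Ex^\pi[g_\ve(\pi_{m+1},R'+R'')-g_\ve(\pi_{m+1},R')]+o(1).
\]
The function $g_\ve$ is convex and increasing in $R$, and
$0\le g_\ve\lesssim|R|^\alpha$. So the difference on the right is
$O(|R''|(|R'|+|R''|)^{\alpha-1})$, which is uniformly integrable. By Lemma
\ref{L4} we may replace $g_\ve$ by $H_f$, uniformly in $m$ and $\pi$.

The resulting expectation has the form $\Ex^\pi\chi(\pi_m,\bar R_m)$, where
$\chi$ is continuous and $\chi\lesssim1+|R|^{\alpha-1}$. By Lemma \ref{L3} it
has a limit $\kappa_f$ as $m\to\infty$. Since $f$ is superadditive, so is $H_f$
in $R$. Thus the expectation is at least $c\,\Ex^\pi|R''|^\alpha$, and
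$\kappa_f>0$. Summing over $m<\ell$, we obtain
\[
\int f\dd\mathfrak m_\ve\longrightarrow\kappa_f,\qquad\text{where}\quad
\mathfrak m_\ve=(\ell\ve^\alpha)^{-1}\,\Pb^\pi(\ve V_\ell\in\cdot\,).
\]
The homogeneity of $H_f$ gives $\kappa_{f(r\,\cdot)}=r^\alpha\kappa_f$.

Every smooth function with compact support in $(0,\infty)$ is a difference of
two functions from $\mathbb F$. Hence $\mathfrak m_\ve$ converges vaguely on
$(0,\infty)$, and by the scaling relation the limit is $\kappa\nu$ for some
$\kappa\ge0$. Taking $f=f_*(\cdot/r)$ we also get
\[
\limsup\int_{y>r}y\dd\mathfrak m_\ve\lesssim r^{1-\alpha},\qquad
\limsup\int_{y<r}y^3\dd\mathfrak m_\ve\lesssim r^{3-\alpha}.
\]
It follows that $\kappa\int f_*\dd\nu=\kappa_{f_*}>0$. This proves the lemma
with $V_\ell$ in place of $S_\ell$.

Finally, $S_\ell=V_\ell+D_1+D_2$ with
\[
D_1=-\dot\eta_\ell\,\Xi^{(\ell)},\qquad
D_2=\int_0^\ell\pi_sG_{\cC\cC}\,\Xi_\cC^{(s)}\dd s .
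\]
We have $\|D_2\|_3\lesssim\ell$. For $p=\alpha-1/\ln x$ we have
$\|D_1\|_p\lesssim c_p^2=\ln^2x$. So for each fixed $r>0$,
\[
\sum_{i=1,2}\Ex^\pi[|D_i|;|D_i|>rx]\lesssim x^{1-\alpha}\ln^4x+\ell^3x^{-2}
=o(\ell x^{1-\alpha}).
\]
Both assertions therefore pass from $V_\ell$ to $S_\ell$. \hfill$\square$

{\it Corollary.} Let $\alpha<2$ and $\delta_0=(2-\alpha)/(3k_0)$. Let $\chi$ be
continuous on $[-r,\infty)$ for some $r>0$, with
$|\chi(y)|\lesssim y^2\wedge|y|$. Then, as $\ve\to0$,
\begin{equation}\label{cor}
\Ex^\pi\chi(\ve S_\ell)=\kappa\ell\ve^\alpha\Big(\int\chi\dd\nu+o(1)\Big),
\end{equation}
uniformly in $\pi$ and in $(\ln1/\ve)^{k_0+1}\le\ell\le\ve^{-\delta_0}$.

Indeed, the event $|S_\ell|\le\ell^{k_0}$ contains all negative values and
contributes $O(\ve^2\ell^{2k_0})=o(\ell\ve^\alpha)$. For small fixed $a$, Lemma
\ref{L5} bounds the contribution of $\ell^{k_0}<S_\ell<a/\ve$ by
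$Ca^{2-\alpha}\ell\ve^\alpha$, and that of $S_\ell>1/(a\ve)$ by
$Ca^{\alpha-1}\ell\ve^\alpha$. On the remaining range it gives the limit.

{\bf Proof of Theorem \ref{T1}.} Take $k\ge k_0+2$. Let $\chi$ be as in the
Corollary and of class $C^2$. We claim that, uniformly in $\pi$,
\begin{equation}\label{array}
n\,\Ex^\pi\chi(\varphi_TS_\ell)\longrightarrow\mathcal L\chi=
\begin{cases}\int\chi\dd\nu,&\alpha<2,\\ I_0\,\chi''(0)/2,&\alpha\ge2.\end{cases}
\end{equation}
For $\alpha<2$ this is \eqref{cor}. For $\alpha>2$, formula \eqref{incr} and
Lemma \ref{L3} give $\ell^{-1}\Ex^\pi S_\ell^2\to I_0$. Moreover
$n\Ex^\pi|\varphi_TS_\ell|^p\lesssim T^{1-p/2}\ell^p\to0$ for some $p>2$.

For $\alpha=2$ we apply \eqref{Sp} with $p=2-1/\ln\ell$ and get
$\Ex^\pi[S_\ell^2;|S_\ell|\le\ell^{k_0}]\lesssim\ell\ln^2\ell$. Lemma \ref{L5}
then gives, for each fixed $a>0$,
\[
\Ex^\pi[S_\ell^2;|\varphi_TS_\ell|\le a]\sim\kappa\ell\ln T,\qquad
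n\,\Ex^\pi[\varphi_TS_\ell;\varphi_TS_\ell>a]\lesssim T\varphi_T^2\to0 .
\]
This proves \eqref{array}.

Put $d_j=\varphi_Ts_j$ and $F(y)=t_0y+\sum_lt_l\ln(1+u_ly)$. Apply
\eqref{array} to $\chi(y)=e^{iF(y)}-1-iF'(0)y$. As the $d_j$ are martingale
differences,
\[
\Ex^\pi\big[e^{iF(d_j)}\,\big|\,\cF_{j\ell}\big]=1+n^{-1}(\mathcal L\chi+o(1))
\]
with a nonrandom bound on the error. Hence
$\Ex^\pi\exp\{i\sum_{j<n}F(d_j)\}\to e^{\mathcal L\chi}$. For $\alpha<2$ and
$t_0=0$ this is the joint characteristic function of the variables
$\ln\mathcal Z(u_l)$. For $\alpha\ge2$ it is that of $\Delta$ and
$u_l\Delta-I_0u_l^2/2$, where $\Delta\sim\mathcal N(0,I_0)$. So (i) and (ii)
hold for the product in \eqref{prod}, with $\Delta_T=\sum d_j$.

It remains to prove \eqref{prod}. We may assume $T=n\ell$, because a shorter
last block obeys Lemma \ref{L2} too and its score is $o_P(1/\varphi_T)$. Let
$\vt=u\varphi_T$, $P_j=\prod_{l<j}(1+\vt s_l)$ and
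$q_j=\vt s_j/(1+\vt s_j)$. By \eqref{array}, the sum
$\sum_j\Ex^\pi(d_j^2\wedge|d_j|)$ is bounded. Together with Doob's inequality
this shows that $\max_j|\ln P_j|$ and $\sum_jq_j^2$ are bounded in probability.
From \eqref{block},
\[
\frac{Z_T}{P_n}-1=\sum_{j<n}\frac{e_j}{P_j}-\sum_{j<n}\frac{e_j}{P_j}\,q_j .
\]
Fix a large $r$ and let $\tau$ be the first time at which $Z_t=r$. Then
$\Pb^\pi(\tau<\infty)\le1/r$. Outside an event of small probability all
$e_j/P_j$ coincide with the martingale differences
$e_j'=e_jP_j^{-1}1_{\{\tau>j\ell,\;P_j\ge1/r\}}$.

Take $p=\alpha-1/\ln T$ if $\alpha\le2$, and $p=2$ otherwise. Lemma \ref{L2}
with $m\le r$ gives
\[
\sum_j\Ex^\pi|e_j'|^p\lesssim n\vt^pc_p^{3p}\lesssim\ell^{-1}\ln^6T\longrightarrow0 .
\]
So $\sum e_j'\to0$ in probability by the von Bahr--Esseen inequality. Also
$|\sum e_j'q_j|\le(\sum|e_j'|^p)^{1/p}(\sum q_j^2)^{1/2}\to0$ in probability.
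\hfill$\square$

\section{Fisher information}

From now on $\alpha<2$. Let $I_T(\vt)=\Ex_\vt(\partial_\vt\ln L_T(\vt))^2$. Put
\[
f_0(y)=\frac{y^2}{1+y},\qquad
\iota=\kappa\int f_0\dd\nu=\kappa\,\alpha\,\Gamma(\alpha-1)\Gamma(2-\alpha).
\]

\begin{theorem}\label{T2}
As $\vt\to0$, uniformly in $T\ge1/\vt$,
\[
I_T(\vt)=\iota\,T\vt^{\alpha-2}(1+o(1)).
\]
Suppose that $\vt=\vt_T\to0$ and $T\vt_T^\alpha\to\infty$, and put
$r_T=(\iota T\vt_T^{\alpha-2})^{-1/2}$. Then under $\Pb_{\vt_T}$
\begin{equation}\label{LAN}
\ln\frac{L_T(\vt_T+r_Tv)}{L_T(\vt_T)}=v\Delta_T-\frac{v^2}2+o_P(1),\qquad
\Delta_T\Rightarrow\mathcal N(0,1),
\end{equation}
uniformly for $v$ in compact sets.
\end{theorem}

We bound the information from above by revealing a part of the hidden path,
and from below by means of an explicit statistic. Fix
$\beta\in(\alpha-1,\alpha/2)$ and
$0<\delta<\min\{\delta_0,\beta,1-\beta\}$. In this section
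$\ell=\lceil\vt^{-\delta}\rceil$.

\begin{lemma}\label{L6}
As $\vt\to0$, uniformly in $T$,
\[
I_T(\vt)\le(\iota+o(1))\,(T+\vt^{-\beta})\,\vt^{\alpha-2}.
\]
\end{lemma}

{\bf Proof.} Let $T_0\sim\vt^{-\beta}$ be a multiple of $\ell$, so that
$\vt T_0\to0$. Reveal $Y$ at the times $0,T_0,2T_0,\ldots$ This can only
increase the information. It also makes the information additive over the
$\lceil T/T_0\rceil$ intervals, each taken conditionally on its initial state.

Consider one interval. Let $\xi$ be the number of kicks in it minus $\vt T_0$.
The score of the interval, multiplied by $\vt$, is
$y=\Ex_\vt[\xi\,|\,X^{T_0},Y(T_0)]$. All moments of $y$ are bounded, and
$\Ex_\vt y^2\le\vt T_0$. An interval starts in $\cD$ with probability $O(\vt)$,
so such starts contribute $O(\vt^2T_0)$. It therefore suffices to prove, for a
fixed initial state in $\cC$, that
\begin{equation}\label{goal}
\Ex_\vt y^2\le(\iota+o(1))\,T_0\vt^\alpha .
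\end{equation}
Let $\pi$ be the point mass at this state. Then $\rho_{T_0}(k)$ is the density
of $X^{T_0}$ on the event $Y(T_0)=k$, with respect to $\Pb^\pi$. On this event
$y=\vt\,\partial_\vt\ln\rho_{T_0}(k)$.

Fix $p\in(1,\alpha)$ with $p>\alpha-\delta$, and put
$\tilde S=\sum_{j<T_0/\ell}s_j$. For a complex value $z$ of the parameter with
$|z|\le2\vt$, formula \eqref{Duh} gives
$\sup_{t\le T_0}\|\rho_t-\pi_t\|_p\lesssim\vt T_0$. By \eqref{block},
\[
Z_{T_0}-1-z\tilde S=\sum_j\big[z(Z_{j\ell}-1)s_j+e_j\big].
\]
These martingale differences have $L^p$ norm
$O(\vt^2T_0\ell+\vt)=O(\vt)$ by Lemma \ref{L2}. Hence the entire function
$E(z)=\rho_{T_0}-(1+z\tilde S)\pi_{T_0}$ satisfies
\[
\|E(z)\|_p\lesssim\omega:=\vt\,(T_0/\ell)^{1/p}.
\]
By Cauchy's formula $\|\vt E'(\vt)\|_p\lesssim\omega$ as well. Since
$\omega^p\asymp T_0\vt^{p+\delta}$, we have $\omega^q=o(T_0\vt^\alpha)$ for all
$q$ close enough to $p$.

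Put $\tilde y=\vt\tilde S/(1+\vt\tilde S)$. For small $\vt$ we have
$|\tilde y|\le1$, because $\tilde S\ge-T_0$. On the event $Y(T_0)=k\in\cC$,
\[
y-\tilde y=\frac{\vt E_k'(\vt)-\tilde yE_k(\vt)}{\rho_{T_0}(k)},\qquad
\rho_{T_0}(k)\ge e^{-\vt T_0}\pi_{T_0}(k).
\]
By Lemma \ref{L1}(b) and H\"older's inequality,
$\Ex_\vt[|y-\tilde y|^q;Y(T_0)\in\cC]\lesssim\omega^q$ for $1<q<p$.
Interpolating with a high moment of $y-\tilde y$, we get
$\Ex_\vt[(y-\tilde y)^2;Y(T_0)\in\cC]=o(T_0\vt^\alpha)$. The event
$Y(T_0)\in\cD$ has probability $O(\vt)$, and $T_0\vt^\alpha\sim\vt^{\alpha-\beta}$
with $\alpha-\beta<1$. So it is also negligible, by H\"older's inequality.
Thus
\begin{equation}\label{yy}
\Ex_\vt(y-\tilde y)^2=o(T_0\vt^\alpha).
\end{equation}
Next, since $\tilde y^2\le2f_0(\vt\tilde S)$,
\begin{equation}\label{y2}
\Ex_\vt\tilde y^2=\Ex^\pi Z_{T_0}\tilde y^2
=\Ex^\pi f_0(\vt\tilde S)+O\Big(\omega\,[\Ex^\pi f_0(\vt\tilde S)]^{1-1/p}\Big).
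\end{equation}
For $a,d\ge-\vt T_0$ we have
\[
f_0(a+d)-f_0(a)-f_0'(a)d=\frac{d^2}{(1+a)^2(1+a+d)}\le(1+o(1))f_0(d).
\]
Apply this to the successive partial sums of the martingale differences
$\vt s_j$ and use \eqref{cor}. We obtain
$\Ex^\pi f_0(\vt\tilde S)\le(\iota+o(1))T_0\vt^\alpha$. Together with
\eqref{yy} and \eqref{y2} this proves \eqref{goal}. \hfill$\square$

Let $S^{(j)}$ be the score $S_\ell$ computed from the increments of $X$ on the
$j$-th block, with the filter restarted from $\pi^*$. For a fixed $a>0$ put
\[
\psi(y)=\frac{(y-a)_+}{1+y},\qquad \psi_j=\psi(\vt S^{(j)}),\qquad
\Psi=\sum_{1\le j<\lfloor T/\ell\rfloor}\psi_j .
\]

\begin{lemma}\label{L7}
As $\vt\to0$, uniformly in $0\le\vt'\le2\vt$, in $T\ge1/\vt$ and in the law of
$Y(0)$ on $\cC\cup\cD$,
\begin{align*}
\partial_{\vt'}\Ex_{\vt'}\Psi&=\kappa T\vt^{\alpha-1}\Big(\int y\psi\dd\nu+o(1)\Big),\\
{\rm Var}_{\vt'}\Psi&=\kappa T\vt^\alpha\Big(\int\psi^2\,\big(1+y\vt'/\vt\big)\dd\nu+o(1)\Big).
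\end{align*}
\end{lemma}

{\bf Proof.} Let $m(\vt')$ be the column with entries
$\Ex_{\vt'}[\psi_0|Y(0)=i]$. It is a Poisson mixture over the kicks of numbers
in $[0,1]$, so $|m'|\lesssim\ell$ and $|m''|\lesssim\ell^2$. Further,
$m(0)=\Ex^{\pi^*}[\psi_0N(0,\ell)\one]$. By H\"older's inequality, Lemma
\ref{L1}(c) and \eqref{cor}, for $p$ close to $\alpha$,
\[
|m(\vt')|\lesssim(\ell\vt^\alpha)^{1-1/p}+\vt\ell=o(\ell\vt^{\alpha-1}),
\qquad |m(\vt')|=o(1).
\]
We have $\Ex_{\vt'}\psi_j=w_{j\ell}(\vt')\,m(\vt')$. For $j\ge1$ it follows
from \eqref{mix} that
\[
\partial_{\vt'}\Ex_{\vt'}\psi_j=\pi^*m'(0)+O(|m(\vt')|+\vt\ell^2).
\]
Here $\vt\ell^2=o(\ell\vt^{\alpha-1})$ and
$\pi^*m'(0)=\Ex^{\pi^*}S_\ell\psi(\vt S_\ell)$. So \eqref{cor} gives the first
formula.

The same computation applies to $\psi^2$. Integrating in $\vt'$, and using
\eqref{mix} and \eqref{cor} at $\vt'=0$, we get
\[
\Ex_{\vt'}\psi_j^2=\kappa\ell\vt^\alpha\Big(\int\psi^2(1+y\vt'/\vt)\dd\nu+o(1)\Big),
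\qquad \Ex_{\vt'}\psi_j\lesssim\ell\vt^\alpha .
\]
For $k>j$, the forgetting property of $Y$ gives
\[
|{\rm Cov}_{\vt'}(\psi_j,\psi_k)|\lesssim e^{-c(k-j-1)\ell}\,|m(\vt')|\,\Ex_{\vt'}\psi_j .
\]
Thus the covariances and the squared means contribute $o(T\vt^\alpha)$.
\hfill$\square$

{\bf Proof of Theorem \ref{T2}.} As $a\to0$, both $\int y\psi\dd\nu$ and
$\int\psi^2(1+y)\dd\nu$ tend to $\iota/\kappa$. The Cram\'er--Rao inequality
and Lemma \ref{L7} give the lower bound for $I_T$. Lemma \ref{L6} gives the
upper bound.

To prove \eqref{LAN}, write $\Pb_v$ and $\Ex_v$ for the parameter value
$\vt_T+r_Tv$. Let $\mathcal Z_v$ be the likelihood ratio in \eqref{LAN} and
$D_v=\partial_v\ln\mathcal Z_v$. Note that $r_T/\vt_T\to0$. Let $a=a_T\to0$
sufficiently slowly and put $\Delta_T=(r_T/\vt_T)(\Psi-\Ex_{\vt_T}\Psi)$.
Uniformly for bounded $v$, Lemmas \ref{L6} and \ref{L7} give
\[
\Ex_vD_v^2\le1+o(1),\qquad{\rm Var}_v\Delta_T\to1,\qquad
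\Ex_vD_v\Delta_T=\partial_v\Ex_v\Delta_T\to1 .
\]
Hence $\Ex_v\Delta_T\to v$ and $\Ex_v(D_v-\Delta_T+v)^2\to0$. Now
\[
\partial_v\big[\mathcal Z_ve^{-v\Delta_T+v^2/2}\big]
=\mathcal Z_ve^{-v\Delta_T+v^2/2}\,(D_v-\Delta_T+v).
\]
Integrating in $v$, we obtain for all fixed $V$ and $x$
\[
\Ex_{\vt_T}\Big[\sup_{|v|\le V}\big|\mathcal Z_ve^{-v\Delta_T+v^2/2}-1\big|;\,
|\Delta_T|\le x\Big]\longrightarrow0 .
\]
Since $\Delta_T$ is tight, this is the expansion in \eqref{LAN}. Let $F$ be a
limit law of $\Delta_T$ under $\Pb_{\vt_T}$. Along the corresponding
subsequence, and for almost all $x$,
\[
\Pb_v(|\Delta_T|\le x)\to\int_{-x}^xe^{vz-v^2/2}F({\rm d}z).
\]
The variables $\Delta_T$ are also tight under $\Pb_v$. So
$\int e^{vz}F({\rm d}z)=e^{v^2/2}$ for all $v$, and $F$ is standard normal.
\hfill$\square$

\section{Maximum likelihood estimator}

Let $\hat\vt_T$ maximize $L_T$ over $\Theta=[0,\bar\vt]$. Here $\bar\vt>0$ is a
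sufficiently small constant depending on the model. Any $\bar\vt$ is allowed if
the stationary mean of $h(Y)$ has a nonvanishing derivative in $\vt$ on
$\Theta$, as it has for the telegraph process.

We also introduce a simpler estimator. With $\ell$ and $n$ as in Theorem
\ref{T1}, let $\vt_T^\star$ maximize the concave function
$\sum_{j<n}\ln(1+\vt s_j)$ over $[0,1/(2\ell)]$. The block scores are computed
on-line from the single filter $\pi_t$. Namely, $s_j=v_{(j+1)\ell}\one$, where
$v_{j\ell}=0$ and
\[
{\rm d}v_t=(v_tQ+\pi_tG)\dd t+v_t\,[{\rm diag}(h)-(\pi_th)I]\,({\rm d}X_t-\pi_th\dd t).
\]

\begin{theorem}\label{T3}
Let $\alpha<2$.
\begin{enumerate}[(i)]
\item For all $T\ge1$, $\vt\in\Theta$ and $x>0$,
\[
\Pb_\vt\Big(\sqrt T\,\big|\hat\vt_T^{\alpha/2}-\vt^{\alpha/2}\big|>x\Big)\le Ce^{-cx^2}.
\]
In particular $\Ex_\vt(\hat\vt_T-\vt)^2\lesssim T^{-2/\alpha}+\vt^{2-\alpha}/T$.
This rate is optimal at every point: if
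$\sqrt T|\vt_1^{\alpha/2}-\vt_2^{\alpha/2}|\le c$, then the total variation
distance between the two laws of $X^T$ is at most $1/2$.
\item Let $\vt_T/\varphi_T\to u_0\in[0,\infty)$. Under $\Pb_{\vt_T}$ we have
$\hat\vt_T/\varphi_T\Rightarrow\hat u$, with convergence of all moments. Here
$\hat u$ is the unique maximizer of \eqref{Zlim} when $\Pi$ has the intensity
$(1+u_0y)\nu({\rm d}y)$. Moreover $\vt_T^\star-\hat\vt_T=o_P(\varphi_T)$.
\item Let $\vt_T\to0$ and $T\vt_T^\alpha\to\infty$. Under $\Pb_{\vt_T}$,
\[
\sqrt{\iota T\vt_T^{\alpha-2}}\;(\hat\vt_T-\vt_T)\Rightarrow\mathcal N(0,1)
\]
with convergence of all moments, and the MLE is asymptotically efficient.
\end{enumerate}
\end{theorem}

{\bf Proof.} We first show that for $\vt'<\vt$ in $\Theta$
\begin{equation}\label{aff}
\Ex^W\sqrt{L_T(\vt)L_T(\vt')}\le C\exp\{-cT(\vt^{\alpha/2}-\vt'^{\,\alpha/2})^2\}.
\end{equation}
Put $T_1=r\vt^{2-\alpha}(\vt-\vt')^{-2}$, where $r$ is a large constant. Note
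that $T_1\ge r\vt^{-\alpha}$ and
$T_1\asymp r(\vt^{\alpha/2}-\vt'^{\,\alpha/2})^{-2}$.

Let $\vt$ be small, and compute $\Psi$ with $a=1$ on an interval of length
$T_1$. By Lemma \ref{L7} its means under $\vt$ and $\vt'$ differ by at least
$cT_1\vt^{\alpha-1}(\vt-\vt')\ge cr$, and its variances are $O(T_1\vt^\alpha)$.
A change of the initial state changes the means by $O(1)$. By Chebyshev's
inequality, for large $r$ there is a test between $\vt$ and $\vt'$ whose errors
are at most $1/4$ for every initial state.

If $\vt$ is not small, we use the assumption on the stationary mean. The
statistic $X_{T_1}/T_1$ estimates this mean with bias and variance $O(1/T_1)$,
and so it gives a test with the same property.

Repeat the test on $\lfloor T/T_1\rfloor$ consecutive intervals and take the
majority. By the Azuma--Hoeffding inequality both errors are at most
$\exp\{-\lfloor T/T_1\rfloor/8\}$. The left side of \eqref{aff} does not exceed
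the sum of the square roots of the two errors. This proves \eqref{aff}.

(i) Fix the true value $\vt$ and put
\[
\zeta(w)=\big[L_T(\vt_w)/L_T(\vt)\big]^{1/2},\qquad
\vt_w^{\alpha/2}=\vt^{\alpha/2}+w/\sqrt T .
\]
By \eqref{aff}, $\Ex_\vt\zeta(w)\le Ce^{-cw^2}$. We use Lemma \ref{L6} for
small $\vt_w$. For the other values we use the bound $I_T(\vt_w)\le T/\vt_w$,
obtained by revealing the kicks. This gives
\[
\Ex_\vt\zeta'(w)^2\lesssim1+T^{-1}\vt_w^{-\beta}
\le1+\big(\sqrt T\vt_w^{\alpha/2}\big)^{-2\beta/\alpha}.
\]
Since $2\beta<\alpha$, the singularity is integrable. So for every admissible
interval $J$ of length at most one,
\begin{equation}\label{Sob}
\int_J\Ex_\vt\zeta'(w)^2\dd w\le C .
\end{equation}
For $w_0\in J$ we have
$\sup_J\zeta^{3/2}\le\zeta(w_0)^{3/2}+\frac32\int_J\zeta^{1/2}|\zeta'|$. Apply
the Cauchy--Schwarz inequality and $\Ex_\vt\zeta^2=1$, and sum over unit
intervals. We obtain
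\begin{equation}\label{tail}
\Ex_\vt\sup_{|w|\ge x}\zeta(w)^{3/2}\le Ce^{-cx^2}.
\end{equation}
At the MLE we have $\zeta\ge1$, so the deviation bound follows. If $\hat w$ is
the value of $w$ at the MLE, then
\begin{equation}\label{conv}
|\hat\vt_T-\vt|\lesssim(\vt^{2-\alpha}/T)^{1/2}|\hat w|+T^{-1/\alpha}|\hat w|^{2/\alpha},
\end{equation}
which gives the bound on the risk. Finally, \eqref{Sob} implies
$\Ex_\vt(\zeta(w)-1)^2\le C|w|$ for $|w|\le1$. This proves the assertion on the
total variation distance.

(ii) Under $\Pb_0$ the processes $\mathcal Z_T$ are tight in $C[0,\infty)$ by
\eqref{Sob}. By Theorem \ref{T1} they converge weakly to $\mathcal Z$. The
function $\ln\mathcal Z$ is strictly concave, and it tends to $-\infty$ by
\eqref{tail}. So it has a unique maximizer.

Since $\Ex\mathcal Z(u_0)=1$, the laws $\Pb_{\vt_T}$ are contiguous to $\Pb_0$.
By Le Cam's third lemma the weak convergence also holds under $\Pb_{\vt_T}$,
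with the limit law tilted by $\mathcal Z(u_0)$. Under the tilted law $\Pi$ has
the intensity $(1+u_0y)\nu({\rm d}y)$. By (i), all moments of
$\hat\vt_T/\varphi_T$ are bounded. The convergence of the maximizers and of
their moments follows.

By \eqref{prod}, the concave functions $\sum_j\ln(1+u\varphi_Ts_j)$ converge to
the same limit $\ln\mathcal Z$, jointly with $\ln\mathcal Z_T$. For concave
functions whose limit has a unique maximizer, finite-dimensional convergence
implies convergence of the maximizers. Hence
$(\vt_T^\star-\hat\vt_T)/\varphi_T\to0$ in probability.

(iii) Now $T^{-1/\alpha}=o(r_T)$. By (i) and \eqref{conv}, all moments of
$(\hat\vt_T-\vt_T)/r_T$ are bounded. The uniform expansion \eqref{LAN} then
gives $(\hat\vt_T-\vt_T)/r_T=\Delta_T+o_P(1)$. The same conclusion holds along
every sequence $\vt_T+O(r_T)$. So the MLE attains the H\'ajek--Le Cam local
minimax bound \cite{IK} for the LAN family \eqref{LAN}. \hfill$\square$

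\section{Discussions}

For the telegraph process everything can be computed. Here $\cC=\{y_1\}$,
$\cD=\{y_2\}$ and $\vt=\lambda$. Under $\lambda=0$ the process $W_t=X_t-y_1t$ is
Wiener, and
\[
N_\cD(0,t)=e^{bW_t-(\mu+b^2/2)t},\qquad
\Lambda(p)=\frac{b^2}2\,p(p-1)-\mu p,\qquad \alpha=1+\frac{2\mu}{b^2}.
\]
By Dufresne's identity \cite{Du}, $\int_0^\infty N_\cD(0,t)\dd t$ has the law of
$2/(b^2\gamma_\alpha)$, where $\gamma_\alpha$ is a gamma variable with shape
$\alpha$. Hence $\Xi_\cD$ has the law of $(\alpha-1)/\gamma_\alpha$, and
\[
H_f(R)=\frac{(\alpha-1)^\alpha}{\Gamma(\alpha+1)}\,R^\alpha\int f\dd\nu .
\]
The process $\bar R_t$ of Lemma \ref{L5} solves
${\rm d}\bar R=(1-\mu\bar R)\dd t+b\bar R\dd W$ and converges in law to
$2/(b^2\gamma_\alpha)$. By It\^o's formula,
\[
\frac{\rm d}{{\rm d}t}\Ex\bar R_t^\alpha=\alpha\Ex\bar R_t^{\alpha-1}
\longrightarrow\frac{\alpha}{\Gamma(\alpha)}\Big(\frac2{b^2}\Big)^{\alpha-1}.
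\]
Also $S_t=b\int_0^t\bar R_s\dd W_s$. We conclude that
\[
\kappa=\frac{(\alpha-1)^\alpha}{\Gamma(\alpha)^2}\Big(\frac2{b^2}\Big)^{\alpha-1}
\quad\text{for }\mu\le\frac{b^2}2,\qquad
I_0=\frac{2b^2}{\mu(2\mu-b^2)}\quad\text{for }\mu>\frac{b^2}2 .
\]
So the Gaussian theory at $\lambda=0$ ends exactly at $\mu=b^2/2$. For smaller
$\mu$, Theorem \ref{T1} and \eqref{aff} show that pulses arriving at rate
$\lambda_T\to0$ can be detected with vanishing errors if and only if
$T\lambda_T^{1+2\mu/b^2}\to\infty$.

The case $\alpha<2$ is also common in larger models. Suppose that
$h(j)\ge\max_\cC h+b$ for some $j\in\cD$ and $b>0$. Keep only the path
$Y\equiv j$ in $M_\cD$, and apply H\"older's inequality on the event
$X_t\ge(h(j)+(p-1)b)t$. This gives
$\Lambda(p)\ge b^2p(p-1)/2-|Q_{jj}|p$, so that $\alpha\le1+2|Q_{jj}|/b^2$.

For $u_0=0$, the limit $\hat u$ vanishes exactly when the stable variable
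$\int y\,(\Pi-\nu)({\rm d}y)$ is nonpositive. This event has probability
$1/\alpha$, in place of the usual $1/2$. The same number appears for
independent mixtures in \cite{BMX}.

We have treated one unknown parameter. The lower bounds remain valid when the
other rates are unknown as well. We do not claim matching upper bounds in that
case, because the dynamics on $\cD$ is not identifiable at $\vt=0$ and $\alpha$
itself depends on it. We also leave open the case of a reducible $Q_\cD$.

\end{document}
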